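\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Symmetric juntas and their quantum query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $\log k$, the number of quantum queries needed to find the $k$ relevant variables of a junta given by an arbitrary symmetric Boolean function. For all threshold and exact-weight functions we obtain the answer up to a constant factor, which solves a problem of Belovs.
\end{abstract}

\section*{Introduction}

This paper concerns a learning problem proposed by Ambainis and Montanaro \cite{AM} and studied systematically by Belovs \cite{Bel}. It is specified by an integer $k$ and a known nonconstant function $h:\{0,\dots,k\}\to\{0,1\}$. A set $A$ of $k$ elements is hidden in a much larger set $\{1,\dots,n\}$. One may submit a subset $S$ and receive the bit $h(|A\cap S|)$, and the task is to find $A$. Equivalently, one looks for the relevant variables of a symmetric junta, or performs group testing with the test function $h$.

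A classical algorithm needs $\Omega(k\log(n/k))$ queries. The number of quantum queries stays bounded as $n\to\infty$, and its limit $Q(h)$ depends strongly on $h$. Our goal is to describe this dependence.

The main result expresses $Q(h)$ through a quantity that can be read off the list of values of $h$. For a scale $N\ge2$ and a point $s$, put $w=\sqrt{(\min(s,k-s)+1)/N}$. Let $\nu$ be the number of times that $h$ takes its less frequent value within distance $\lceil w\rceil$ of $s$. Define
$$\rho(N)^2=\max_s\ \nu\cdot\min(w^2,1/w).$$
Then, with absolute constants $c,C>0$,
$$c\,\max_N\frac1{\rho(N)}\ \le\ Q(h)\ \le\ C\sum_N\frac1{\rho(N)},$$
where $N$ runs over $k,k/4,k/16,\dots$ (see Theorem \ref{main}). The two sides differ by a factor $O(\log k)$. We remove this factor when $h$ changes its value a bounded number of times. In particular, for $1\le t\le(k+1)/2$,
$$Q(\mathbf 1_{s\ge t})=\Theta\bigl(\sqrt{k/t}+\log k\bigr),\qquad
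Q(\mathbf 1_{s=t})=\Theta\bigl(\sqrt{k/t}+t^{1/4}\bigr).$$
It also follows that $Q(h)=O(\sqrt k)$ for every $h$.

Several individual functions have been treated before. For parity one query suffices \cite{BV}. For OR, Ambainis and Montanaro \cite{AM} proved the lower bound $\Omega(\sqrt k)$, and Belovs \cite{Bel} matched it. Belovs also obtained $\Theta(k^{1/4})$ for the exact-half function and $O(k^{1/4})$ for majority. Time-efficient algorithms for these two functions were given in \cite{MS}. Recently Krivcenko, Nguyen and de Wolf \cite{KNW} proved that the answer for majority is $\Theta(\log k)$.

For general $h$, Belovs reduced the problem to an optimization over matrices diagonalized by Krawtchouk polynomials. His solutions for exact-half and majority use the symmetry about $k/2$, and he left the other exact-weight and threshold functions as an open problem \cite[end of Section 1]{Bel}.

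We work with the same Krawtchouk matrices, but never estimate the polynomials. Instead we use their difference operator, whose coefficients are almost constant on short intervals. This technique is due to Borodin and Olshanski \cite{BO}; see also Gorin \cite{Gor}. We combine it with the action of $SU(2)$, which turns the problem into one about circle means of polynomials on the sphere. The passage from inequalities to algorithms uses the catalyst construction of Belovs and Yolcu \cite{BY}. The lower bounds use the adversary method \cite{Amb,BSS}, and Hilbert's inequality enters them as it does in the work of H{\o}yer, Neerbek and Shi \cite{HNS}.

Section 1 defines the problem and the function $\rho$. Section 2 reduces the upper and lower bounds to questions about matrices of order $k+1$. The main theorem is stated and proved in Section 3. Section 4 derives the sharp bounds and compares them with \cite{Bel,KNW}. The facts about spherical polynomials that we need are proved in the appendix.

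\section{Definitions and first properties}

\subsection{The problem}

Throughout, $k\ge2$ and $h:\{0,\dots,k\}\to\{0,1\}$ is not constant. A quantum query to a $k$-element set $A\subset\{1,\dots,n\}$ is the unitary map
$$|S,b\rangle\mapsto|S,\,b\oplus h(|A\cap S|)\rangle,\qquad S\subset\{1,\dots,n\},\quad b\in\{0,1\}.$$
An algorithm alternates queries with unitary maps that do not depend on $A$. Let $Q_n(h)$ be the least number of queries with which every $A$ can be found with probability at least $2/3$. Put $Q(h)=\sup_nQ_n(h)$.

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. The forward difference of a sequence is denoted by $\nabla$.

\subsection{The rate of a symmetric function}

Let $\mathcal D=\{k,k/4,k/16,\dots\}\cap[2,\infty)$. For $N\in\mathcal D$ and $0\le s\le k$ put
$$r(s)=\min(s,k-s)+1,\qquad w(s)=\sqrt{r(s)/N}.$$
The \emph{window} at $s$ is
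$$I(s)=\{s'\in\{0,\dots,k\}:\ |s'-s|\le\lceil w(s)\rceil\}.$$
Its \emph{majority value} is the value that $h$ takes more often on it, with ties broken arbitrarily. Let $\nu(s)$ be the number of points of $I(s)$ where $h$ takes the other value. The \emph{rate} of $h$ at scale $N$ is the positive number $\rho(N)$ given by
\begin{equation}\label{rho}
\rho(N)^2=\max_s\ \nu(s)\min\bigl(w(s)^2,1/w(s)\bigr).
\end{equation}

An integer interval $X\subset\{0,\dots,k\}$ containing $s$ has at least $\min(|X|,w(s))$ points in $I(s)$. Also, $r$ changes by at most $\sqrt{r(s)}+1$ between $s$ and any point of $I(s)$. Hence for $s'\in I(s)$
\begin{equation}\label{win}
r(s')\asymp r(s),\qquad |I(s)\cap I(s')|\ge\min(w(s),w(s')).
\end{equation}
If two windows $I(s)$ and $I(s')$ share more than $\nu(s)+\nu(s')$ points, then they have the same majority value.

We say that $h$ has a \emph{jump} at $t$ if $h(t-1)\ne h(t)$. The \emph{depth} of this jump is $\min(t,k+1-t)$.

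\begin{proposition}\label{elem}
Let $d$ be the depth of any jump of $h$, and let $d_{\max}$ be the largest depth. Then
$$\min\bigl(d/N,\sqrt{N/d}\bigr)\le\rho(N)^2\lesssim\min(1,d_{\max}/N).$$
\end{proposition}

\begin{proof}
If the jump is at $t$, one of the points $s=t-1,t$ has $r(s)=d$, and $\nu(s)\ge1$ there. This gives the first inequality.

If $\nu(s)>0$, then $I(s)$ contains a jump, so $w(s)^2\lesssim d_{\max}/N$ by \eqref{win}. Since $\nu(s)\le\lceil w(s)\rceil$, the expression under the maximum in \eqref{rho} is at most $2\min(1,w(s)^2)$.
\end{proof}

\section{Spin representation. The resampling kernel}

\subsection{From commutators to algorithms}

Identify $\mathcal H=\mathbb C^{k+1}$ with the symmetric subspace of $(\mathbb C^2)^{\otimes k}$. The basis vector $|j\rangle$ is the uniform superposition of the strings of weight $j$. For $U\in SU(2)$ let $R(U)$ be the restriction of $U^{\otimes k}$ to $\mathcal H$. Put
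$$O=\diag\bigl((-1)^{h(j)}\bigr),\qquad O_U=R(U)^*OR(U).$$
For a Hermitian operator $E$ on $\mathcal H$ define
$$\|E\|_h=\max_U\|[E,O_U]\|=\max_U\|E-O_UEO_U\|.$$
This seminorm is invariant under conjugation of $E$ by any $R(U)$. One such conjugation reverses the order of the entries of a diagonal matrix. In particular, replacing $h(s)$ by $h(k-s)$ changes neither $\|\cdot\|_h$ nor $\rho$.

\begin{proposition}\label{alg}
Let $0<\gamma<1$, and let $\mu$ be a probability vector on $\{0,\dots,k\}$ with $\mu_0\ge\gamma$ and $\sum_jj\mu_j\le1/\gamma$. Suppose that $T_0>0$ and
\begin{equation}\label{dual}
\Bigl|\sum_j\mu_j(d_j-d_{k-j})\Bigr|\le T_0\,\|\diag(d_j)\|_h\qquad\text{for all }d\in\mathbb R^{k+1}.
\end{equation}
If $k\ge512\gamma^{-4}$, then $Q(h)\le C(\gamma)(1+T_0)$.
\end{proposition}

\begin{proof}
Embed $\mathcal H$ in the $n$-qubit query register by sending $|j\rangle$ to the uniform superposition of the $j$-element subsets of $A$. The vector $|0\rangle$ can be prepared without knowing $A$. The phase query $|S\rangle\mapsto(-1)^{h(|A\cap S|)}|S\rangle$ acts only on the qubits of $A$. After conjugation by $U^{\otimes n}$ it therefore preserves the embedded copy of $\mathcal H$ and acts there as $O_U$.

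With an auxiliary register we can work in a direct sum of copies of $\mathcal H$. One query implements any operator of the form $1\oplus\bigoplus_iO_{U_i}$. Call the span of all copies of $|j\rangle$ the $j$-th \emph{level}. A unitary map preserving every level costs no queries, because it is an operation on the auxiliary register controlled by $|S|$.

Let $\mathcal C\subset\mathbb R^{k+1}$ be the convex hull of the vectors $(|\psi_j|^2-|(O_U\psi)_j|^2)_j$, where $\|\psi\|=1$ and $U\in SU(2)$. This set is compact, and the substitution $\psi\mapsto O_U\psi$ shows that it is symmetric. Its support function is $d\mapsto\|\diag(d_j)\|_h$. Put $\mu'_j=\mu_{k-j}$. By \eqref{dual} and the separation theorem, $\mu-\mu'\in T_0\mathcal C$. So there are finitely many $v_i\in\mathcal H$ and $U_i$ such that $v=\bigoplus_iv_i$ satisfies $\|v\|^2=T_0$ and
\begin{equation}\label{flow}
\mu_j-\mu'_j=\sum_i\bigl(|(v_i)_j|^2-|(O_{U_i}v_i)_j|^2\bigr).
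\end{equation}

Let $T=\lceil16T_0/\gamma\rceil$. As in \cite{BY}, consider the vectors
$$\Psi_t=\sqrt{(1-t/T)\mu+(t/T)\mu'}\ \oplus\ v/\sqrt T,\qquad 0\le t\le T,$$
where the square root is taken entrywise. Apply $1\oplus\bigoplus_iO_{U_i}$ to $\Psi_t$. By \eqref{flow}, the result has the same norm as $\Psi_{t+1}$ on every level, so a free operation turns it into $\Psi_{t+1}$. This gives a unitary map $\mathcal U$ that uses $T$ queries and satisfies $\mathcal U\Psi_0=\Psi_T$.

Now run $\mathcal U$ on $|0\rangle\oplus0$. The output $\Phi$ satisfies $\langle\Phi,\Psi_T\rangle=\sqrt{\mu_0}$. Let $m=16/\gamma^2$, and let $\Pi$ project onto the levels $j\ge k-m$. By Markov's inequality $\mu'$ gives mass at most $\gamma/16$ to the remaining levels. Hence
$$\sqrt\gamma\le\|\Pi\Phi\|+\sqrt\gamma/4+\sqrt{T_0/T},\qquad\text{so}\qquad\|\Pi\Phi\|^2\ge\gamma/4.$$

Measuring the query register always gives a subset of $A$, uniformly distributed given its size. With probability at least $\gamma/4$ it misses at most $m$ elements. Two independent subsets of this kind cover $A$ with probability at least $1-m^2/k\ge1/2$. Thus the union of the outcomes of $O(\gamma^{-2})$ runs equals $A$ with probability at least $2/3$.
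\end{proof}

\subsection{Symbols and the difference operator}

The group $SU(2)$ acts on the sphere $S^2$ by rotations. The \emph{symbol} of a Hermitian operator $E$ is the function
$$f(u)=\langle0|R(U)^*ER(U)|0\rangle,\qquad u\in S^2,$$
where $U$ takes the north pole to $u$. It is a real spherical polynomial of degree at most $k$, and conjugating $E$ rotates its symbol. At polar angle $\alpha$, the symbol of $\diag(e_j)$ equals
\begin{equation}\label{bern}
\sum_je_j\binom kjx^j(1-x)^{k-j},\qquad x=\sin^2(\alpha/2).
\end{equation}

For a function on $S^2$ we write $\|f\|$ for the supremum norm. Let $A_\alpha f(u)$ be the mean of $f$ over the circle of angular radius $\alpha$ about $u$. The operator $A_\alpha$ multiplies spherical harmonics of degree $\ell$ by the Legendre polynomial $P_\ell(\cos\alpha)$. For $L\ge2$ let $\mathcal F_L$ be the real span of the harmonics with $L/4\le\ell\le L$.

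With $U$ as above, put $e_j(u)=\langle j|R(U)^*ER(U)|j\rangle$, so that $e_0=f$. The matrix $\diag(e_j(u))$ is the average of $R(U)^*ER(U)$ over the rotations about the polar axis. Consequently
\begin{equation}\label{avg}
\|\diag(e_j(u))\|_h\le\|E\|_h,
\end{equation}
and the sum \eqref{bern} with $e_j=e_j(u)$ equals $A_\alpha f(u)$. The polynomials $x^j(1-x)^{k-j}$ are linearly independent, so each function $e_j$ is a linear combination of functions $A_\alpha f$.

\begin{lemma}\label{sym}
Suppose that the symbol $f$ of $E$ lies in $\mathcal F_L$, and that $N=k/L^2\ge40$. Put $\alpha_j=2\arcsin\sqrt{j/k}$. Then $e_j\in\mathcal F_L$ and
$$\|e_j-f\|\le\frac{4j}N\|f\|,\qquad\|e_j-A_{\alpha_j}f\|\le\frac{2\pi}{\sqrt N}\|f\|.$$
\end{lemma}

\begin{proof}
The first claim follows from the preceding remark. Fix $u$. Then $A_\alpha f(u)$ is a polynomial $g(x)$ of degree at most $L$, bounded by $\|f\|$ on $[0,1]$. The Bernstein operator $P\mapsto\mathbb E\,P(\mathrm{Bin}(k,x)/k)$ is a bijection on the polynomials of degree at most $L$. Hence $e_j(u)=P(j/k)$ for one such polynomial $P$. Let $\|P\|$ be its maximal modulus on $[0,1]$.

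By Bernstein's inequality, $P(\sin^2(\alpha/2))$ is Lipschitz in $\alpha$ with constant $L\|P\|$. Comparing the arc and the chord between two points $(\sqrt{1-x},\sqrt x)$ of the unit circle gives
$$|\alpha_j-\alpha|\le\frac{\pi|j/k-x|}{\sqrt{x(1-x)}}.$$
For $j\sim\mathrm{Bin}(k,x)$ the right side has mean at most $\pi/\sqrt k$. So $|g-P|\le\pi N^{-1/2}\|P\|$ on $[0,1]$. This yields $\|P\|\le2\|f\|$ and the second estimate. The first estimate follows from Markov's inequality $|P'|\le2L^2\|P\|$.
\end{proof}

Let $0<p<1$ and $q=1-p$. Let $U$ be the real rotation taking $(1,0)$ to $(\sqrt q,\sqrt p)$. The operator $H_p=R(U)\diag(j)R(U)^*$ is the Krawtchouk difference operator, with eigenvalues $0,1,\dots,k$. It is the sum over the $k$ qubits of the matrix
$\left(\begin{smallmatrix}p&-\sqrt{pq}\\-\sqrt{pq}&q\end{smallmatrix}\right)$.
It is therefore tridiagonal, with entries $qs+p(k-s)$ at $(s,s)$ and $-\sqrt{pq(s+1)(k-s)}$ at $(s,s+1)$. In other words,
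\begin{equation}\label{kraw}
H_p=a^*a,\qquad(a\psi)(s)=\sqrt{q(s+1)}\,\psi(s+1)-\sqrt{p(k-s)}\,\psi(s),
\end{equation}
where $0\le s<k$.

\subsection{The resampling kernel}

Fix $N\in\mathcal D$ and $0<p<1$, and put $\varepsilon=1/N$. Take $k$ bits and resample each of them, independently with probability $\varepsilon$, from the Bernoulli law with mean $p$. The number of ones performs a step of a Markov chain $\mathsf P(s,s')$, which is reversible with respect to $\mathrm{Bin}(k,p)$. Put
$$K_{N,p}(s,s')=\sqrt{\mathsf P(s,s')\mathsf P(s',s)}.$$
This symmetric matrix is similar to $\mathsf P$, whose eigenvalues are powers of $1-\varepsilon$. Hence its spectrum lies in $[0,1]$. Let $K^h_{N,p}$ be obtained from it by replacing the entries with $h(s)=h(s')$ by zeros.

\begin{proposition}\label{adv}
If $n\ge10k^2$ and $\mathcal E$ is a nonempty subset of $\mathcal D$, then
$$Q_n(h)\cdot\sup_p\Bigl\|\sum_{N\in\mathcal E}K^h_{N,p}\Bigr\|\gtrsim|\mathcal E|.$$
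\end{proposition}

\begin{proof}
Let $x$ be uniform in $\{1,\dots,n\}^k$. Obtain $y$ by resampling each coordinate with probability $1/N$. Put $s_x=\#\{i:x_i\in S\}$, and let $\psi_x$ be the current state of the algorithm run with the oracle $S\mapsto h(s_x)$. We follow the quantity $Z_N=\mathbb E\langle\psi_x,\psi_y\rangle$, which initially equals $1$.

With probability at least $1-2k^2/n-(1-1/N)^k>0.4$, the tuples $x$ and $y$ list two different $k$-element sets. The final states then have overlap at most $2\sqrt2/3$. So at the end $|Z_N|\le1-c$ with an absolute $c>0$.

Let $\psi_{x,S}$ be the component of $\psi_x$ that queries $S$. One query changes $Z_N$ by at most
$$2\sum_S\mathbb E\bigl[\mathbf 1_{h(s_x)\ne h(s_y)}\|\psi_{x,S}\|\,\|\psi_{y,S}\|\bigr].$$
Only sets with $p=|S|/n\in(0,1)$ contribute. Put $g_S(s)^2=\mathbb E[\mathbf 1_{s_x=s}\|\psi_{x,S}\|^2]$. These numbers do not depend on $N$, and their sum over $S$ and $s$ is $1$. Given $x$, the law of $s_y$ is $\mathsf P(s_x,\cdot)$. By the Cauchy--Schwarz inequality,
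$$\mathbb E\bigl[\mathbf 1_{s_x=s,\,s_y=s'}\|\psi_{x,S}\|\,\|\psi_{y,S}\|\bigr]\le K_{N,p}(s,s')g_S(s)g_S(s').$$
Thus one query changes $\sum_{N\in\mathcal E}Z_N$ by at most twice the supremum in the statement.
\end{proof}

\begin{lemma}\label{pois}
Let $w=w(s)$ and $z=|s-s'|$. Uniformly in all parameters,
$$K_{N,p}(s,s')\lesssim\frac{w}{w^2+z^2}.$$
\end{lemma}

\begin{proof}
By symmetry we may assume $s\le k/2$, so $w^2=\varepsilon(s+1)$. Recall that $\varepsilon\le1/2$.

Suppose first that $w\le1$. The case $z=0$ is trivial. If $z\ge1$, one of the two transitions goes down by $z$ from a state that is at most $s+z$. Its probability is at most
$$\binom{s+z}z\varepsilon^z=\prod_{i=1}^z\frac{w^2+\varepsilon(i-1)}i\le w^2(3/4)^{z-1},$$
and the claim follows.

Now let $w>1$. The increment from a state $y$ is a difference of independent binomial variables,
$$X_y=\mathrm{Bin}(k-y,\varepsilon p)-\mathrm{Bin}(y,\varepsilon q).$$
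Its mean is $m_y=\varepsilon(pk-y)$, and
$$\tfrac12\varepsilon\min(y,k-y)\le\Var X_y\le2w(y)^2+|m_y|.$$
Up to a shift, $X_y$ is a sum of independent Bernoulli variables. Its law is therefore unimodal with a mode within distance $1$ of the mean \cite{Dar}, and its atoms are $O((1+\Var X_y)^{-1/2})=O(1/w(y))$.

If $z\le w^2$, then $r(s')\ge r(s)/2$, so both transition probabilities are $O(1/w)$. If $z>w^2$, both are at most $z/w^2$. In either case
\begin{equation}\label{both}
\mathsf P(s,s')+\mathsf P(s',s)\lesssim w^{-1}(1+z/w).
\end{equation}
This proves the lemma for $z\le8w$.

Let $z>8w$, and let $\Delta$ be the larger of the deviations $|s'-s-m_s|$ and $|s-s'-m_{s'}|$. Since $m_s-m_{s'}=\varepsilon(s'-s)$, we have $\Delta\ge3z/4>6$. Both means are then at most $3\Delta$ in modulus, and both variances are $O(w^2+\Delta)=O(w\Delta)$. By Bernstein's tail bound, a deviation of at least $\Delta/2$ has probability at most $2e^{-c\Delta/w}$. By unimodality, the transition with deviation $\Delta$ has probability
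$$O(\Delta^{-1}e^{-c\Delta/w})=O(w^{-1}e^{-c'z/w}).$$
Using \eqref{both} for the other transition completes the proof.
\end{proof}

\section{Bounds for the query complexity: analysis by scales}

\subsection{The main theorem}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for every $k\ge2$, every nonconstant $h:\{0,\dots,k\}\to\{0,1\}$ and every $n\ge10k^2$,
$$c\,\max_{N\in\mathcal D}\frac1{\rho(N)}\ \le\ Q_n(h)\ \le\ C\sum_{N\in\mathcal D}\frac1{\rho(N)}.$$
The upper bound holds for all $n\ge k$.
\end{theorem}

We prove the lower bound first. For the upper bound we treat one scale at a time and then add the estimates.

\subsection{The lower bound}

Fix $N$ and $p$, and write $K=K_{N,p}$ and $\rho=\rho(N)$. By Proposition \ref{adv} it suffices to show that $\|K^h\|\lesssim\rho$. The norm of a matrix with nonnegative entries is monotone in the entries. In particular $\|K^h\|\le1$, so we may assume $\rho\le1/4$.

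Let $Y=\{s:w(s)\le\rho\}$. Its complement is an interval, possibly empty. We have
\begin{equation}\label{sparse}
\nu(s)\le\rho^2w(s),\qquad s\notin Y.
\end{equation}
Indeed, for $w(s)>1$ this is \eqref{rho}, and for $\rho<w(s)\le1$ formula \eqref{rho} forces $\nu(s)=0$. At neighbouring points the values of $w$ differ by a factor at most $\sqrt2$. So \eqref{win} and \eqref{sparse} show that all windows $I(s)$ with $s\notin Y$ have the same majority value. Let $Z$ be the set of points outside $Y$ where $h$ takes the other value. Every pair with $h(s)\ne h(s')$ has an endpoint in $Y\cup Z$.

By Lemma \ref{pois}, the entries of $K^h$ with an endpoint in $Y$ are $O(\rho/|s-s'|^2)$. They form a matrix of norm $O(\rho)$.

Let $s\in Z$. Then $w(s)\ge1$ by \eqref{sparse}. For $R\ge w(s)$, cover $Z\cap[s-R,s+R]$ by windows $I(z_1),I(z_2),\dots$, where $z_i$ is the leftmost point of this set not yet covered. We have $z_{i+1}-z_i>w(z_i)$ and $w(z_i)\le w(s)+\sqrt R$, so $\sum_iw(z_i)\le4R$. By \eqref{sparse},
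$$|Z\cap[s-R,s+R]|\le4\rho^2R.$$
Applying this with $R=2^iw(s)$, $i\ge0$, and using Lemma \ref{pois}, we get $\sum_{s'\in Z}K(s,s')\lesssim\rho^2$.

Let $\Pi_Z$ be the coordinate projection onto $Z$. Since the spectrum of $K$ lies in $[0,1]$,
$$\|\Pi_ZK\|^2=\|\Pi_ZK^2\Pi_Z\|\le\|\Pi_ZK\Pi_Z\|\lesssim\rho^2.$$
The entries of $K^h$ with an endpoint in $Z$ are bounded by those of $\Pi_ZK+K\Pi_Z$. This proves the lower bound.

\subsection{A single scale}

\begin{proposition}\label{one}
There is an absolute constant $N_0\ge40$ with the following property. Let $L\ge2$ be a power of two with $N=k/L^2\ge N_0$. If the symbol $f$ of $E$ lies in $\mathcal F_L$ and is odd, that is $f(-u)=-f(u)$, then
$$\|f\|\lesssim\|E\|_h/\rho(N).$$
\end{proposition}

\begin{proof}
Let $s_0$ attain the maximum in \eqref{rho}. By symmetry we may assume $s_0\le k/2$. Put $M=\|f\|$, $w=w(s_0)$ and $\nu=\nu(s_0)\ge1$. Then $s_0+1=Nw^2$.

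\medskip\noindent\emph{Case 1: $w\le1/3$.} Here $\nu=1$ and $\rho(N)=w$. There is a jump at some $t\in\{s_0,s_0+1\}$, and $Nw^2/2\le t\le Nw^2$. Put $F=t^{-1}\sum_{j<t}e_j$. By Lemma \ref{sym}, $F\in\mathcal F_L$ and $\|F-f\|\le4M/9$.

We have $F(u)=t^{-1}\tr(\Pi E')$, where $E'=R(U)^*ER(U)$ and $\Pi$ projects onto the coordinates $j<t$. Moving $u$ by an angle $\theta$ along a great circle conjugates $E'$ by $e^{i\theta J}$. The generator $J$ is tridiagonal, with $|J(j-1,j)|=\frac12\sqrt{j(k-j+1)}$. The derivative of $F$ has modulus $t^{-1}|\tr([\Pi,J]E')|$.

The commutator $[\Pi,J]$ has nonzero entries only at $(t-1,t)$ and $(t,t-1)$. Because of the jump, $|E'(t-1,t)|\le\|E\|_h/2$. Hence $\Lip F\le\sqrt{k/t}\,\|E\|_h$, and Lemma \ref{jack} gives
$$M\le2\|F\|\lesssim L^{-1}\sqrt{k/t}\,\|E\|_h\asymp\|E\|_h/w.$$

\medskip\noindent\emph{Case 2: $w>1/3$.} Put $W=\lceil w\rceil\le3w$. We use the operator \eqref{kraw} with $p=s_0/k$, and set
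$$v=kpq=qs_0=p(k-s_0)\asymp NW^2.$$
Let $B\ge4$ be an integer, to be chosen later, and put
$$\Lambda=BW,\qquad X=[s_0-\Lambda,s_0+\Lambda].$$
Until $B$ is chosen, no implied constant depends on it. We take $N_0$ large in terms of $B$. In particular $\Lambda^2\le v$ and $8\Lambda\le s_0$.

\smallskip\noindent\emph{Step 1. Test vectors.} One of the two values of $h$ is taken only $O(B\nu)$ times on $X$. This is clear if $\nu\ge W/100$, so suppose that $\nu<W/100$. On $X$ we have $w/2\le w(s)\le2w$, so $\nu(s)\le4\nu$ by the choice of $s_0$. By \eqref{win}, neighbouring windows centred in $X$ share more than $8\nu$ points. So all these windows have the same majority value. Since $O(B)$ of them cover $X$, the claim follows.

Let $\chi$ be the indicator of the set where $h$ takes this rare value. Fix a smooth function $\beta:\mathbb R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Put
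$$\xi(s)=\beta\bigl((s-s_0)/\Lambda\bigr),\qquad\eta=\chi\xi.$$
Then
\begin{equation}\label{size}
\|\xi\|^2\lesssim BW,\qquad\langle\eta,\xi\rangle=\|\eta\|^2\le\sum_s\eta(s)\lesssim B\nu.
\end{equation}
Let $b_j$ be the squared norm of the component of $\eta$ in the eigenspace of $H_p$ with eigenvalue $j$.

\smallskip\noindent\emph{Step 2. Freezing the coefficients.} Write
$$(a\psi)(s)=\sqrt v\,\nabla\psi(s)+c_1(s)\psi(s+1)-c_2(s)\psi(s),$$
where $c_1(s)=\sqrt{q(s+1)}-\sqrt v$ and $c_2(s)=\sqrt{p(k-s)}-\sqrt v$. For $|s-s_0|\le2\Lambda$ and $m=1,2$ we have
$$|c_m(s)|\lesssim\frac{|s-s_0|+1}{\sqrt v},\qquad|\nabla^ic_m(s)|\lesssim v^{1/2-i}\quad(i=1,2).$$
Consequently, for $1\le R\le\Lambda$ and every vector $\psi$,
\begin{equation}\label{grad}
\Bigl(\sum_{|s-s_0|\le R}|\nabla\psi(s)|^2\Bigr)^{1/2}\lesssim\frac{\|a\psi\|}{\sqrt v}+\frac Rv\|\psi\|.
\end{equation}
Since $\Lambda^2\le v$, we also have $|\nabla^ic_m|\lesssim\sqrt v\,\Lambda^{-1-i}$ for $i=0,1,2$. Moreover $|\nabla^i\xi|\lesssim\Lambda^{-i}$ for $i\le3$. By the product rule, each of the first three applications of $a$ or $a^*$ to $\xi$ multiplies the pointwise bound by $O(\sqrt v/\Lambda)$. The supports have $O(\Lambda)$ points, so
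\begin{equation}\label{smooth}
\|H_p\xi\|\lesssim\frac v{\Lambda^2}\sqrt\Lambda,\qquad
\|H_p^{3/2}\xi\|=\|aa^*a\xi\|\lesssim\frac{v^{3/2}}{\Lambda^3}\sqrt\Lambda.
\end{equation}

\smallskip\noindent\emph{Step 3. The spectral measure of $\eta$.} We claim that
\begin{equation}\label{energy}
\Sigma:=\sum_jb_j\min(1,j/N)\gtrsim\nu.
\end{equation}
Write $\eta=\eta'+\eta''$, where $\eta'$ is the spectral component with $j\le N$. Then $\Sigma=\|a\eta'\|^2/N+\|\eta''\|^2$.

On $I(s_0)$ the vector $\eta$ equals $\chi$ and takes each of the values $0,1$ at least $\nu$ times. Its distance from the constants in $\ell^2(I(s_0))$ is therefore at least $\sqrt{\nu/2}$. Apply the Poincar\'e inequality on this interval to $\eta'$, and then \eqref{grad} with $R=W$. We obtain
$$\sqrt\nu\lesssim\|\eta''\|+\frac W{\sqrt v}\|a\eta'\|+\frac{W^2}v\|\eta\|\lesssim\sqrt\Sigma+\frac{\sqrt{B\nu}}N.$$
For large $N_0$ this proves \eqref{energy}.

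\smallskip\noindent\emph{Step 4. An approximate mean value property.} Fix $u\in S^2$. Let $G$ be the function of $H_p$ that takes the value $e_j(u)$ at the eigenvalue $j$. It is a conjugate of $\diag(e_j(u))$ by some $R(U)$, so $\|[G,O]\|\le\|E\|_h$ by \eqref{avg}. The vectors $\eta$ and $\xi-\eta$ lie in different eigenspaces of $O$. Hence, by \eqref{size},
\begin{equation}\label{off}
|\langle\eta,G(\xi-\eta)\rangle|\lesssim B\sqrt{\nu W}\,\|E\|_h.
\end{equation}

Put $\zeta=(G-f(u))\xi$. Lemma \ref{sym} gives $|e_j(u)-f(u)|\le4Mj/N$. Combining the spectral theorem, \eqref{smooth} and the relation $v/\Lambda^2\asymp N/B^2$, we get
$$\|\zeta\|\lesssim MB^{-2}\sqrt\Lambda,\qquad\|a\zeta\|=\|H_p^{1/2}\zeta\|\lesssim MB^{-2}\sqrt{v/\Lambda}.$$
Now \eqref{grad} with $R=\Lambda$ yields a pointwise bound:
$$\max_X|\zeta|\lesssim\Lambda^{-1/2}\|\zeta\|+\Lambda^{1/2}\|\nabla\zeta\|_{\ell^2(X)}\lesssim MB^{-2}.$$
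By \eqref{size} it follows that $|\langle\eta,\zeta\rangle|\lesssim M\nu/B$.

Since $\langle\eta,\xi\rangle=\|\eta\|^2$, we have the identity
$$\sum_jb_j\bigl(f(u)-e_j(u)\bigr)=\langle\eta,G(\xi-\eta)\rangle-\langle\eta,\zeta\rangle.$$
We bound the right side by \eqref{off} and the last estimate. On the left we replace $e_j$ by $A_{\alpha_j}f$ using Lemma \ref{sym}. The numbers $b_j$ do not depend on $u$, so
\begin{equation}\label{mean}
\Bigl\|\sum_jb_j(f-A_{\alpha_j}f)\Bigr\|\lesssim B\sqrt{\nu W}\,\|E\|_h+M\nu\Bigl(\frac1B+\frac B{\sqrt N}\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.} We have $L^2\alpha_j^2\ge j/N$. By Lemma \ref{inv} and \eqref{energy}, the left side of \eqref{mean} is at least $cM\nu$ with an absolute $c>0$. Choose first $B$ and then $N_0$ so large that the last term of \eqref{mean} contributes at most $cM\nu/2$. Then $M\lesssim\sqrt{W/\nu}\,\|E\|_h$. It remains to note that $\rho(N)^2\le\nu/w\le3\nu/W$.
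\end{proof}

\subsection{Summation over the scales}

We now prove the upper bound of Theorem \ref{main}. By Proposition \ref{elem}, the sum in the theorem is bounded below by an absolute constant.

Bounded values of $k$ can be treated directly. If all coordinates of $R(U)|0\rangle$ are nonzero, then $O_U|0\rangle$ is not proportional to $|0\rangle$. Measuring it gives a nonempty random subset of $A$ with a positive probability that does not depend on $n$. For bounded $k$ there are finitely many functions $h$, so $O(1)$ repetitions find $A$. We may therefore assume that $k$ exceeds any given absolute constant.

Let $L_1$ be the largest power of two with $k/L_1^2\ge N_0$, so that $L_1\asymp\sqrt k$. Let $\kappa$ be the density of degree less than $L_1/2$ from Lemma \ref{jack}. Define
$$\mu_j=\int_{S^2}\binom kjx^j(1-x)^{k-j}\kappa(u)\,du,\qquad x=\sin^2(\alpha/2),$$
where $\alpha$ is the polar angle of $u$. Since $\int\alpha^2\kappa\lesssim1/k$, we have $\sum_jj\mu_j\lesssim1$. At least half of the mass of $\kappa$ lies where $\alpha\lesssim k^{-1/2}$, so $\mu_0\gtrsim1$. Thus $\mu$ satisfies the first assumptions of Proposition \ref{alg} with an absolute $\gamma$. We check \eqref{dual}.

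Given $d$, put $E=\diag(d_j-d_{k-j})$. Then $\|E\|_h\le2\|\diag(d_j)\|_h$. By \eqref{bern}, the symbol $f$ of $E$ is odd and
$$\sum_j\mu_j(d_j-d_{k-j})=\int f\kappa.$$
Fix a smooth function $\varphi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $L=2,4,\dots,L_1$, let $f_L$ be obtained from $f$ by multiplying the harmonics of degree $\ell$ by $\varphi(\ell/L)-\varphi(2\ell/L)$. Each $f_L$ is odd and lies in $\mathcal F_L$. The difference $f-\sum_Lf_L$ contains only degrees above $L_1/2$, so it is orthogonal to $\kappa$.

By Lemma \ref{mult}, $f_L$ is an integral of rotations of $f$ against a real measure of total variation $O(1)$. The same integral of conjugates of $E$ is a Hermitian operator $E_L$ with symbol $f_L$, and $\|E_L\|_h\lesssim\|E\|_h$. Proposition \ref{one} now gives
$$\Bigl|\int f\kappa\Bigr|\le\sum_L\|f_L\|\lesssim\|\diag(d_j)\|_h\sum_{N\in\mathcal D}\frac1{\rho(N)}.$$
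This is \eqref{dual}, and Proposition \ref{alg} completes the proof of Theorem \ref{main}. \qed

\section{Consequences of the theorem}

\subsection{Functions with few jumps}

\begin{proposition}\label{few}
Suppose that $h$ has at most $m$ jumps. Up to factors depending only on $m$, the complexity $Q(h)$ equals
$$\log k+\max_{N\in\mathcal D}\frac1{\rho(N)}.$$
\end{proposition}

\begin{proof}
As $N$ runs over $\mathcal D$, the numbers $w(s)$ form a geometric progression with ratio $2$. So Lemma \ref{pois} gives
$$\sum_{N\in\mathcal D}K_{N,p}(s,s')\lesssim\frac1{|s-s'|},\qquad s\ne s'.$$
If $h(s)\ne h(s')$, then $s$ and $s'$ lie on opposite sides of a jump $t$. By Hilbert's inequality the matrix $(1/(s'-s))_{s<t\le s'}$ has norm at most $\pi$. Proposition \ref{adv} with $\mathcal E=\mathcal D$ therefore gives $Q(h)\gtrsim(\log k)/m$. Together with Theorem \ref{main} this proves the lower bound.

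For the upper bound fix a small absolute constant $c_0$. The scales with $\rho(N)\ge c_0$ contribute $O(\log k)$ to the sum in Theorem \ref{main}. Let $\rho(N)<c_0$, let $s_0$ attain the maximum in \eqref{rho}, and put $w=w(s_0)$, $\nu=\nu(s_0)$. The window $I(s_0)$ contains a jump, whose depth $d$ satisfies $w^2\asymp d/N$. If $w\le1$, then $\rho(N)^2\asymp d/N$.

Suppose that $w>1$, so $\nu<c_0^2w$. Call a maximal interval on which $h$ is constant a \emph{run}. Consider a run of length $l$ that contains a point $s\in I(s_0)$ and does not carry the majority value of $I(s_0)$. The window $I(s)$ contains at least $\min(l,w(s))$ points of this run. By \eqref{win}, for small $c_0$ it also contains at least $cw$ points with the other value. Thus $\nu(s)\gtrsim\min(l,w)$. On the other hand, $\nu(s)\lesssim\nu$ by the choice of $s_0$. For small $c_0$ this forces $l\lesssim\nu$. The longest such run has $l\ge\nu/(m+1)$. Hence $\rho(N)^2=\nu/w$ is comparable to $l\sqrt{N/d}$, with constants depending on $m$.

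So at each scale with $\rho(N)<c_0$, the number $\rho(N)^2$ is comparable to one of $O(m^2)$ expressions $d/N$ or $l\sqrt{N/d}$. Each of these is a geometric progression along $\mathcal D$. The sum of $1/\rho(N)$ over these scales is therefore at most $C(m)$ times its largest term.
\end{proof}

\begin{proposition}\label{thr}
{\rm(a)} Let $h(s)=\mathbf 1_{s\ge t}$ with $1\le t\le k$, and put $d=\min(t,k+1-t)$. Then
$$Q(h)\asymp\sqrt{k/d}+\log k.$$
{\rm(b)} Let $h(s)=\mathbf 1_{s=t}$ with $0\le t\le k$, and put $d=\min(t,k-t)+1$. Then
$$Q(h)\asymp\sqrt{k/d}+d^{1/4}.$$
{\rm(c)} For an arbitrary $h$ and the depth $d$ of any of its jumps,
$$\sqrt{k/d_{\max}}\lesssim Q(h)\lesssim\sqrt{k/d}+d^{1/4}.$$
In particular, $Q(h)\lesssim\sqrt k$ always, and $Q(h)\asymp\sqrt{k/d_{\max}}$ if $d_{\max}\le k^{2/3}$.
\end{proposition}

\begin{proof}
(a) Both runs have length at least $d$. For $N\le d$, a window centred at the jump therefore has $\nu\gtrsim w$. With Proposition \ref{elem} this gives $\rho(N)^2\asymp\min(1,d/N)$ for all $N$. Apply Proposition \ref{few}.

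(b) Here $\nu(s)\le1$, and $\nu(s)=1$ implies $r(s)\asymp d$ by \eqref{win}. Also $\nu(t)=1$. Hence $\rho(N)^2\asymp\min(d/N,\sqrt{N/d})$. Both sides in Theorem \ref{main} are then of order $\sqrt{k/d}+d^{1/4}$.

(c) Substitute Proposition \ref{elem} into Theorem \ref{main}, taking $N=k$ for the lower bound.
\end{proof}

\subsection{Relation to earlier results}

Parts (a) and (b) of Proposition \ref{thr} answer the question of Belovs. The known tight bounds correspond to the extreme values of $t$. In (a), $t=1$ gives $\Theta(\sqrt k)$ for OR \cite{AM,Bel}, and $t=\lceil k/2\rceil$ gives $\Theta(\log k)$ for majority \cite{KNW}. In (b), $t=\lfloor k/2\rfloor$ gives $\Theta(k^{1/4})$ for exact-half \cite{Bel}. Between the extremes the exact-weight problem becomes easier than at either end: it takes $\Theta(k^{1/6})$ queries when $t\asymp k^{2/3}$. Our lower bounds assume $n\ge10k^2$, whereas the one for majority in \cite{KNW} holds already for $n\ge2k$.

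Like the algorithms of \cite{Bel}, ours can be made exact. The output is always a subset of $A$, so success is recognized from its size. The probability of success does not depend on $A$. Amplitude amplification with a known success probability \cite{BHMT} then removes the error at the cost of a constant factor.

For functions with many jumps, Theorem \ref{main} leaves a factor $O(\log k)$ undetermined. This cannot be avoided by any formula that uses only the order of magnitude of $\rho$. Indeed, parity and majority both have $\rho(N)\asymp1$ at every scale. Parity attains the lower bound of the theorem, and majority attains the upper bound.

\section{Appendix. Polynomials on the sphere}

The first two lemmas are standard in approximation theory, and we include their short proofs.

\begin{lemma}\label{jack}
For every $L>0$ there is a probability density $\kappa$ on $S^2$ that depends only on the polar angle $\alpha$, is a polynomial of degree less than $L$, and satisfies $\int\alpha^2\kappa\lesssim L^{-2}$. For $L\ge2$ and $f\in\mathcal F_L$,
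$$L\|f\|\lesssim\Lip f\le L\|f\|.$$
\end{lemma}

\begin{proof}
Normalize the function $(\sin(m\alpha/2)/\sin(\alpha/2))^6$ with $m=\lceil L/3\rceil$. Its degree is $3(m-1)$. Its integral is of order $m^4$, and its integral against $\alpha^2$ is $O(m^2)$.

The upper bound for $\Lip f$ is Bernstein's inequality on great circles. For the lower bound, centre a density $\kappa$ of degree less than $L/4$ at a point $u$. It is orthogonal to $f$, so $|f(u)|=|\int(f(u)-f)\kappa|\lesssim L^{-1}\Lip f$.
\end{proof}

\begin{lemma}\label{mult}
Let $L\ge2$. Let $m:\mathbb Z\to\mathbb R$ be supported in $[1,2L]$ and satisfy $|\nabla^im|\le C_0L^{-i}$ for $i=0,1,2$. Then the operator that multiplies the harmonics of degree $\ell$ by $m(\ell)$ is an integral of rotations against a real measure of total variation $O(C_0)$.
\end{lemma}

\begin{proof}
By the orthogonality of characters of $SO(3)$, we may take the measure whose density with respect to Haar measure is
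$$\sum_\ell(2\ell+1)m(\ell)\frac{\sin((\ell+1/2)\theta)}{\sin(\theta/2)}.$$
Here $\theta\in[0,\pi]$ is the angle of the rotation, which has density $\frac2\pi\sin^2(\theta/2)$. The total variation is $O(\int_0^\pi\theta|F(\theta)|\,d\theta)$, where $F(\theta)=\sum_\ell(2\ell+1)m(\ell)e^{i\ell\theta}$.

Parseval's identity for the first and second differences of $(2\ell+1)m(\ell)$ gives
$$\|\theta F\|_{L^2}\lesssim C_0L^{1/2},\qquad\|\theta^2F\|_{L^2}\lesssim C_0L^{-1/2}.$$
Apply the Cauchy--Schwarz inequality with the first bound on $[0,1/L]$ and with the second on $[1/L,\pi]$.
\end{proof}

\begin{lemma}\label{inv}
Let $L\ge2$, let $f\in\mathcal F_L$ be odd, and let $b$ be a finite positive measure on $[0,\pi]$. Then
$$\|f\|\int\min(1,L^2\alpha^2)\,db(\alpha)\lesssim\Bigl\|\int(f-A_\alpha f)\,db(\alpha)\Bigr\|.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be a large absolute constant, chosen below, and put $\delta=\min(\Gamma/L,\pi/2)$. Let $b^{(1)}$ be the restriction of $b$ to $(\delta,\pi-\delta)$, and let $b^{(2)}=b-b^{(1)}$. Put
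$$\lambda_i=\int\min(1,L^2\alpha^2)\,db^{(i)},\qquad\mathcal L_i=\int(A_\alpha-1)\,db^{(i)},\qquad\mathcal L=\mathcal L_1+\mathcal L_2.$$
The operators $e^{\tau\mathcal L_i}$, $\tau\ge0$, are commuting Markov operators. Hence for $i=1,2$
$$\|f\|\le\|f-e^{\tau\mathcal L}f\|+\|e^{\tau\mathcal L}f\|\le\tau\|\mathcal Lf\|+\|e^{\tau\mathcal L_i}f\|.$$
It suffices to show that $\|e^{\tau\mathcal L_i}f\|\le\|f\|/2$ when $\tau\lambda_i$ equals a large absolute constant. This gives $\lambda_i\|f\|\lesssim\|\mathcal Lf\|$ for both values of $i$.

\medskip\noindent\emph{The case $i=1$.} Move the centre of a circle of radius $\alpha$ at unit speed by a rotation about a perpendicular axis. Let $\phi$ be the angle on the circle, measured from the direction of motion. The velocity of the point $\phi$ has radial component $\cos\phi$ and tangential component $-\cos\alpha\sin\phi$. For a smooth function $g$, integration by parts in the tangential term shows that the derivative of $A_\alpha g$ equals
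$$\frac1{2\pi}\int_0^{2\pi}\cos\phi\,\bigl(\partial_\alpha g+g\cot\alpha\bigr)\,d\phi.$$
For $\delta<\alpha<\pi-\delta$ we obtain $\Lip A_\alpha g\le\frac2\pi(\Lip g+L\|g\|/\Gamma)$.

Apply $m$ such means to $f$, with arbitrary radii in this interval. The result lies in $\mathcal F_L$ and has Lipschitz constant at most $((2/\pi)^m+2/\Gamma)L\|f\|$. By Lemma \ref{jack} we can fix $m$ and $\Gamma$ so that its norm is at most $\|f\|/4$.

The operator $e^{\tau\mathcal L_1}$ is an average of products of such means. The number of factors is a Poisson variable with mean at least $\tau\lambda_1$. For large $\tau\lambda_1$ it is less than $m$ with probability at most $1/4$, and the claim follows.

\medskip\noindent\emph{The case $i=2$.} We use two classical formulas \cite{Sz}:
$$P_\ell(\cos\theta)=\sum_{j=0}^\ell g_jg_{\ell-j}\cos((\ell-2j)\theta)
=\frac1\pi\int_0^\pi(\cos\theta+\sqrt{-1}\,\sin\theta\cos\phi)^\ell\,d\phi,$$
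where $g_j=4^{-j}\binom{2j}j$. The weights $g_jg_{\ell-j}$ sum to $1$, and each is at least $c/(\ell+1)$. Therefore
$$1\mp P_\ell(\cos\theta)\gtrsim1\mp\frac{\sin((\ell+1)\theta)}{(\ell+1)\sin\theta}.$$
For $\ell\ge1$ and $0\le\theta\le\pi/2$ this implies
\begin{equation}\label{leg1}
1-P_\ell(\cos\theta)\gtrsim\min(1,\ell^2\theta^2),\qquad1+P_\ell(\cos\theta)\gtrsim1.
\end{equation}
In the integral formula, the base of the power has modulus at most $1$ and lies within distance $\theta$ of $1$. Taking differences in $\ell$ and using $|P_1-P_0|\le\theta^2$, we get
\begin{equation}\label{leg2}
|\nabla^2P_\ell(\cos\theta)|\le\theta^2,\qquad|\nabla P_\ell(\cos\theta)|\le(\ell+1)\theta^2.
\end{equation}

For every $\ell\ge0$ define
$$\Phi(\ell)=\int_{\alpha\le\pi/2}\bigl(1-P_\ell(\cos\alpha)\bigr)db^{(2)}
+\int_{\alpha>\pi/2}\bigl(1+P_\ell(\cos(\pi-\alpha))\bigr)db^{(2)}.$$
On harmonics of odd degree $\ell$ the operator $\mathcal L_2$ acts as $-\Phi(\ell)$. By \eqref{leg1}, $\Phi(\ell)\ge c\lambda_2$ for $\ell\ge L/16$. The angles $\alpha$ and $\pi-\alpha$ in the two integrals are at most $\Gamma/L$. So \eqref{leg2} gives $|\nabla^j\Phi(\ell)|\lesssim\lambda_2L^{-j}$ for $j=1,2$ and $0\le\ell\le3L$.

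Fix a smooth function $\omega$ supported in $[1/8,2]$ and equal to $1$ on $[1/4,1]$. Since $f$ is odd and lies in $\mathcal F_L$, the function $e^{\tau\mathcal L_2}f$ is obtained from $f$ by the multiplier $\omega(\ell/L)e^{-\tau\Phi(\ell)}$. This multiplier satisfies the assumptions of Lemma \ref{mult} with
$$C_0\lesssim(1+\tau\lambda_2)^2e^{-c\tau\lambda_2}.$$
Indeed, for $L\ge32$ its nonzero differences involve only $L/16\le\ell\le3L$, and for $L<32$ it is enough to bound the multiplier itself. The right side tends to zero as $\tau\lambda_2\to\infty$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} A.~Ambainis, Quantum lower bounds by quantum arguments. J. Comput. System Sci. 64 (2002), 750--767.

\bibitem{AM} A.~Ambainis, A.~Montanaro, Quantum algorithms for search with wildcards and combinatorial group testing. Quantum Inf. Comput. 14 (2014). arXiv:1210.1148.

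\bibitem{BSS} H.~Barnum, M.~Saks, M.~Szegedy, Quantum query complexity and semi-definite programming. Proc. 18th IEEE Conference on Computational Complexity (2003), 179--193.

\bibitem{Bel} A.~Belovs, Quantum algorithms for learning symmetric juntas via the adversary bound. Comput. Complexity 24 (2015), 255--293. arXiv:1311.6777.

\bibitem{BY} A.~Belovs, D.~Yolcu, One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.

\bibitem{BV} E.~Bernstein, U.~Vazirani, Quantum complexity theory. SIAM J. Comput. 26 (1997), 1411--1473.

\bibitem{BO} A.~Borodin, G.~Olshanski, Asymptotics of Plancherel-type random partitions. J. Algebra 313 (2007), 40--60.

\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca, A.~Tapp, Quantum amplitude amplification and estimation. Contemp. Math. 305 (2002), 53--74.

\bibitem{Dar} J.~N.~Darroch, On the distribution of the number of successes in independent trials. Ann. Math. Statist. 35 (1964), 1317--1321.

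\bibitem{Gor} V.~Gorin, Non-intersecting paths and Hahn orthogonal polynomial ensemble. arXiv:0708.2349.

\bibitem{HNS} P.~H{\o}yer, J.~Neerbek, Y.~Shi, Quantum complexities of ordered searching, sorting, and element distinctness. Algorithmica 34 (2002), 429--448.

\bibitem{KNW} A.~Krivcenko, T.~Nguyen, R.~de Wolf, Fast quantum algorithms for learning linear threshold functions. arXiv:2609.40331.

\bibitem{MS} A.~Montanaro, C.~Shao, Quantum algorithms for learning a hidden graph and beyond. arXiv:2011.08611.

\bibitem{Sz} G.~Szeg\H{o}, Orthogonal Polynomials. 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
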